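\documentclass[12pt,reqno]{amsart}
\usepackage{mathrsfs,amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\title{Which FBI transforms characterize the wave-front sets of hyperfunctions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Teo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RN}{\R^N}
\newcommand{\CN}{\C^N}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\GG}{(\mathfrak{G})}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Char}{Char}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
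\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine all the generalized FBI transforms of Berhanu and Hounie that characterize the wave-front sets of hyperfunctions. The transform with window $\Psi$ and exponent $\lambda>0$ does so if and only if $\lambda<1$ and $\Psi$ is a nonzero element of the Gelfand--Shilov space $S^{1-\lambda}_{\lambda}$. The answer is the same for real-analytic, smooth, Denjoy--Carleman, distributional and ultradistributional regularity. We also give a necessary and sufficient condition for an arbitrary translation invariant transform to characterize all these wave-front sets; it allows arbitrarily degenerate phases. As an application, we prove the elliptic regularity theorem for all the sheaves considered.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our aim is to find out which FBI transforms measure the microlocal regularity of hyperfunctions. Berhanu and Hounie \cite{BH} attached to a window $\Psi$ and an exponent $\lambda>0$ the transform
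\begin{equation}\label{BH}
\FF_{\Psi,\lambda}\mu(\tau,\xi)=\mu_w\Big(e^{i(\tau-w)\xi}\,\Psi\big(|\xi|^\lambda(\tau-w)\big)\Big),
\end{equation}
and Hoepfner and Ragognette \cite{HR} extended it to analytic functionals $\mu$ when $\Psi$ is entire. The main result of \cite{HR} (Theorems 4.4 and 6.1--6.4 there) concerns the case where $\lambda=1/(2k)$ and $\Psi$ is a multiple of $e^{-p}$, with $p$ a real, positive definite, homogeneous polynomial of degree $2k$. It says that the growth of \eqref{BH} then characterizes the wave-front sets of a hyperfunction with respect to $C^\omega$, $C^\infty$, $\mathcal E^{\{M\}}$, $\mathcal D'$ and $\mathcal D'^{\{M\}}$.

We find the exact range of validity of this result. By Theorem~\ref{ThmBH}, the transform \eqref{BH} characterizes any one of these wave-front sets if and only if it characterizes all of them. This happens if and only if, for some $C,c>0$ and all $x\in\RN$,
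\begin{equation}\label{GS}
0<\lambda<1,\qquad \Psi\not\equiv0,\qquad |\Psi(x)|\le Ce^{-c|x|^{1/\lambda}},\qquad |\widehat\Psi(x)|\le Ce^{-c|x|^{1/(1-\lambda)}}.
\end{equation}
The two estimates describe the Gelfand--Shilov space $S^{1-\lambda}_\lambda$ \cite{CCK}, which is nontrivial \cite[Chapter IV, \S8]{GS}. Thus every $\lambda\in(0,1)$ occurs. The window may be complex, and its integral may vanish.

Sufficiency is deduced from a criterion for arbitrary transforms $\mu\mapsto\mu*\phi_\xi$, where the entire functions $\phi_\xi$ need not even depend measurably on $\xi$. Theorem~\ref{ThmGen} says that such a transform characterizes the wave-front sets for all scales of growth exactly when the $\phi_\xi$ are localized in phase space and their Fourier transforms satisfy a corona condition near the real space. The scales include the Beurling classes, whose treatment is outlined in \cite[\S8.3]{HR}. A second consequence, Theorem~\ref{ThmPhase}, is that in the kernel $e^{iz\xi-|\xi|p(z)}$ the phase $p$ need not be real, homogeneous or polynomial. If $p$ is entire and $p(z)=O(|z|^2)$ at the origin, the only requirement is that $\Re p>0$ on $\RN\setminus\{0\}$. Finally, Theorem~\ref{ThmEll} gives
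\[
WF_\Sh(u)\subset WF_\Sh(Pu)\cup\Char P
\]
for operators $P$ with real-analytic coefficients and the sheaf $\Sh$ of any scale. The corresponding results in \cite[\S7]{HR} are restricted to subsheaves of $\mathcal D'$.

Let us recall the earlier work. The description of the analytic wave-front set by the Gaussian transform goes back to Bros and Iagolnitzer and to Bony, see \cite[\S9.6]{H}. Sj\"ostrand \cite{Sj} extended it to general nondegenerate phases. After \cite{BH}, degenerate phases were used for Gevrey classes by Berhanu and Hailu \cite{BHa}, who allow a sum of two homogeneous polynomials, and for Denjoy--Carleman classes by Hoepfner and Medrado \cite{HM} and F\"urd\"os \cite{F}; see also \cite{FNRS}. For the smooth wave-front set of a \emph{distribution}, Kato, Kobayashi and Ito \cite{KKI} showed that every nonzero Schwartz window can be used in the wave packet transform. For hyperfunctions, as we shall see, even the smooth wave-front set forces \eqref{GS}. Microfunctions with growth conditions were studied by Bengel and Schapira \cite{BS}, Komatsu \cite{Ko} and Eida \cite{Ei}, and we claim no novelty for Theorem~\ref{ThmEll} in the classes treated there.

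A general kernel comes with no inversion formula. We replace it by a B\'ezout identity, obtained from Skoda's theorem \cite{Sk}, which rebuilds a Gaussian wave packet from polynomially many $\phi_\xi$ up to an exponentially small error. Necessity is proved by testing on series of exponentials. Both ideas come from the theory of convolution equations, see \cite{BY} and \cite{Eh} respectively. Our treatment of the Gaussian transform is modeled on the microlocal decomposition of \cite{HR}.

The paper is organized as follows. Section~\ref{SecPre} collects the tools, and Section~\ref{SecStat} contains the definitions and the main statements. Section~\ref{SecGauss} deals with the Gaussian transform. The general criterion is proved in Section~\ref{SecGen} and the two classifications in Section~\ref{SecClass}. Section~\ref{SecEll} treats elliptic regularity, and Section~\ref{SecFinal} gives examples. The appendix identifies the sheaves of the classical scales.

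We write $B_r(x)$ and $B^\C_r(x)$ for real and complex balls, omitting the center when it is $0$. We put $z\zeta=\sum z_j\zeta_j$, $z^2=zz$, $\widehat f(\theta)=\int f(x)e^{-ix\theta}\dd x$, and $\langle\zeta\rangle=\sqrt{\zeta^2}$ when $|\Im\zeta|<|\Re\zeta|$. For $0<\epsilon<1$, $\Gamma_\epsilon(\xi)$ is the cone of nonzero real vectors making an angle less than $\epsilon$ with $\xi$. Our estimates involve a parameter $t\ge1$, often $t=|\xi|$. The constants $C,c>0$, including those in $O(t^C)$, $O(e^{Ct})$ and $O(e^{-ct})$, may change from line to line. They do not depend on $t$ or on the variables that range over the stated sets.

\section{Preliminaries}\label{SecPre}

\subsection{Hyperfunctions and two known theorems}
We refer to \cite{CT} and \cite[Chapter IX]{H}. For $K\subset\RN$ compact, let $K_\delta$ be its $\delta$-neighborhood in $\CN$, let $\OO(K)$ be the space of germs of holomorphic functions on $K$, and let $\OO'(K)$ be its dual. We shall use the uniform boundedness principle in the following form: a weakly bounded subset of $\OO(K)$ is uniformly bounded on some $K_\delta$.

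The union $\OO'(\RN)$ of the spaces $\OO'(K)$ is the space of hyperfunctions with compact support. A hyperfunction in a bounded open set $U$ is a class in $\OO'(\overline U)/\OO'(\del U)$. Let $F$ be holomorphic in $\RN+i\Gamma$, with $\Gamma$ an open convex cone, and let $\mu$ represent its boundary value $\bb F$ in a ball $B$. If $y\in\Gamma$ and $|y|<\delta$, then
\begin{equation}\label{bv}
\Big|\mu(h)-\int_{B+iy}Fh\dd z\Big|\le C\sup_{(\del B)_\delta}|h|,\qquad h\in\OO(\CN).
\end{equation}
For small $y$ this is \cite[Theorem II.1.1]{CT}, and Stokes' theorem lets us move $y$ along its ray.

The analytic wave-front set $WF_{C^\omega}(u)$ is closed and conic, and it projects onto the analytic singular support of $u$. It does not contain $(x_0,\xi_0)$ precisely when $u$ is, near $x_0$, a finite sum of boundary values from cones contained in $\{y:y\xi_0<0\}$. Set
\begin{gather*}
G_t(\theta)=(4\pi t)^{-N/2}e^{-\theta^2/4t},\qquad
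\gamma_{\eta,t}(z)=e^{iz\eta-tz^2}=\int e^{iz\theta}G_t(\theta-\eta)\dd\theta .
\end{gather*}
The Gaussian transform of $\mu\in\OO'(\RN)$ is
\begin{equation}\label{T}
T\mu(x,\eta,t)=\mu_w\big(\gamma_{\eta,t}(x-w)\big)=\int e^{ix\theta}G_t(\theta-\eta)\widehat\mu(\theta)\dd\theta .
\end{equation}
Here $\widehat\mu$ is \emph{subexponential} on $\RN$, that is, $O(e^{\epsilon|\theta|})$ for every $\epsilon>0$. For any subexponential $f$ and fixed $\delta,A>0$,
\begin{equation}\label{tail}
\int_{|\theta-\eta|\ge\delta t}G_t(\theta-\eta)|f(\theta)|\dd\theta=O(e^{-ct}),\qquad|\eta|\le At.
\end{equation}

\begin{Teo}[{\cite[Theorem 9.6.3]{H}}]\label{ThmH}
Let $\mu\in\OO'(\RN)$ and $\xi_0\ne0$. Then $(x_0,\xi_0)\notin WF_{C^\omega}(\mu)$ if and only if $T\mu(x,t\theta,t)=O(e^{-ct})$ for $(x,\theta)$ in a neighborhood of $(x_0,\xi_0)$.
\end{Teo}

\begin{Teo}[{\cite[Th\'eor\`eme 1]{Sk}}, with $\alpha=2$]\label{ThmSk}
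Let $\Omega\subset\CN$ be open and pseudoconvex, let $\varphi$ be plurisubharmonic in $\Omega$, and let $m\in\OO(\Omega)^d$ with $d>N$. If $J=\int_\Omega|m|^{-4N-2}e^{-\varphi}<\infty$, there is $h\in\OO(\Omega)^d$ with $\sum h_jm_j=1$ and $\int_\Omega|h|^2|m|^{-4N}e^{-\varphi}\le2J$.
\end{Teo}

\subsection{Exponentially small quantities}

\begin{Lem}\label{small}
Let $Q\subset\RN$ be a closed cube, in any position, and let $f\in\OO(Q_\delta)$. Suppose that $|f|\le Ce^{Ct}$ on $Q_\delta$ and $|f|\le Ce^{-ct}$ on $Q$. Then $|f|\le Ce^{-ct/2}$ on $Q_{\delta'}$, where $\delta'>0$ depends only on $C,c,\delta$ and the size of $Q$.
\end{Lem}

\begin{proof}
After a rotation, $Q=\prod I_j$. Let $D_j$ be the $\delta/(2N)$-neighborhood of $I_j$ in $\C$. Let $h_j\in C(\overline{D_j})$ be harmonic in $D_j\setminus I_j$, equal to $0$ on $I_j$ and to $1$ on $\del D_j$. The maximum principle, applied in one variable at a time, gives $\log(|f(z)|/C)\le-ct+(C+c)t\sum h_j(z_j)$.
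\end{proof}

Call a family of functions \emph{negligible} near $K$ if it is holomorphic and $O(e^{Ct})$ in a fixed complex neighborhood of $K$, and $O(e^{-ct})$ in a fixed real neighborhood. By Lemma~\ref{small}, $\mu(f)=O(e^{-ct})$ for such a family and every $\mu\in\OO'(K)$.

Given concentric balls $B'\subset\subset B$, there are $\chi_n\in C_c^\infty(B)$ with $0\le\chi_n\le1$, $\chi_n=1$ on $B'$, and $|\del^\alpha\chi_n|\le(Cn)^{|\alpha|}$ for $|\alpha|\le n$. These are the Ehrenpreis cutoffs, see \cite[Theorem 1.4.2]{H}.

\begin{Lem}\label{cut}
Let $g$ be holomorphic and $O(e^{Ct})$ in a fixed complex neighborhood of $\overline B$, and let $n=\lceil t\rceil+N+1$. Then $\int_{|\theta|>At}|\widehat{\chi_ng}|\dd\theta=O(e^{-t})$ if $A$ is large enough.
\end{Lem}

\begin{proof}
Cauchy's estimates and Leibniz' rule give $|\widehat{\chi_ng}(\theta)|\le Ce^{Ct}(Cn/|\theta|)^n$. Integrate this bound.
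\end{proof}

\begin{Lem}\label{shift}
Fix $\delta>0$ and $0\le b<b'$. Let $\eta\in\RN$, and let $h$ be holomorphic in $B^\C_{2\delta t}(\eta)$ with $|h(\zeta)|\le Ct^Ce^{b|\Im\zeta|}$. Then
\[
k(x)=\int_{B_{\delta t}(\eta)}e^{ix\theta}h(\theta)G_t(\theta-\eta)\dd\theta
\]
is $O(t^C)$ on $\RN$, and $O(e^{-ct})$ for real $x$ with $|x|\ge b'$.
\end{Lem}

\begin{proof}
The first claim is clear. For the second, translate the ball by $i\sigma tx/|x|$, where $0<\sigma<\min(\delta,b'-b)$, and use Stokes' theorem. On the translated ball the integrand is at most $Ct^Ce^{-\sigma(b'-b)t+\sigma^2t/4}$. On the lateral boundary it is at most $Ct^Ce^{-(\delta^2-\sigma^2)t/4}$.
\end{proof}

\section{Microlocal regularity and general FBI transforms}\label{SecStat}

\subsection{Scales and their sheaves}

\begin{Def}[Scales]
A \emph{scale} is a set $\RR$ of functions $\rho:[1,\infty)\to[0,\infty)$ with the following properties.
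\begin{itemize}
\item[(S1)] $\RR$ contains $e^{-ct}$ for all $c>0$, and there is a locally bounded $\kappa\ge0$ with $\kappa(t)=o(t)$ such that every $\rho\in\RR$ is $O(e^{\kappa})$.
\item[(S2)] If $\rho_1,\rho_2\in\RR$ and $0\le\rho\le\rho_1+\rho_2$, then $\rho\in\RR$.
\item[(S3)] If $\rho\in\RR$ and $A\ge1$, then $t\mapsto t^A\sup\{\rho(s):s\ge1,\ t/A\le s\le At\}$ is in $\RR$.
\end{itemize}
\end{Def}

A measurable subexponential function $f$ defines the hyperfunction
\[
v_f=(2\pi)^{-N}\int e^{ix\theta}f(\theta)\dd\theta,
\]
where the integral over each orthant is read as a boundary value from that orthant. The \emph{sheaf of $\RR$} is the sheaf $\Sh$ of hyperfunctions that are locally of the form $g+v_f$, with $g$ real-analytic and $|f(\theta)|\le\rho(|\theta|)$ for $|\theta|\ge1$ and some $\rho\in\RR$. As in \cite[Definition 4.3]{HR}, $(x_0,\xi_0)\notin WF_\Sh(u)$ means that $(x_0,\xi_0)\notin WF_{C^\omega}(u-v)$ for some section $v$ of $\Sh$ near $x_0$.

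Let $(M_k)$ be a logarithmically convex sequence with $M_0=1$, $M_{k+1}\le H^{k+1}M_k$ for some $H$, and $(M_k/k!)^{1/k}\to\infty$. The regular sequences of \cite{HR} have these properties. Put $M(t)=\sup_k\log(t^k/M_k)$. The following list is justified in the appendix; in its last line $(M_k)$ is non-quasianalytic.
\[
\begin{array}{ll}
\text{condition on }\rho&\text{sheaf}\\ \hline
\rho=O(e^{-ct})\text{ for some }c>0&C^\omega\\
\rho=O(t^{q})\text{ for every (some) }q\in\R&C^\infty\quad(\mathcal D')\\
\rho=O(e^{-M(ct)})\text{ for some (every) }c>0\qquad&\mathcal E^{\{M\}}\quad(\mathcal E^{(M)})\\
\rho=O(e^{M(ct)})\text{ for every (some) }c>0&\mathcal D'^{\{M\}}\quad(\mathcal D'^{(M)})
\end{array}
\]
We refer to these scales by the names of their sheaves.

\subsection{Kernels and the main theorems}

A \emph{kernel} is a family $\phi=(\phi_\xi)$ of entire functions, indexed by $\xi\in\RN$ with $|\xi|\ge1$, such that $\phi_\xi(z)$ is bounded when $(z,\xi)$ stays in a bounded set. Its transform and its symbol are
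\[
\FF_\phi\mu(\tau,\xi)=\mu_w\big(\phi_\xi(\tau-w)\big),\qquad m_\xi(\zeta)=\int_{B_1}\phi_\xi(x)e^{-ix\zeta}\dd x .
\]

\begin{Def}[Detection]
Let $\RR$ be a scale with sheaf $\Sh$. The kernel $\phi$ \emph{detects} $\RR$ if, for every $\mu\in\OO'(\RN)$, $x_0\in\RN$ and $\xi_0\neq0$, we have $(x_0,\xi_0)\notin WF_\Sh(\mu)$ exactly when there are $\epsilon>0$ and $\rho\in\RR$ with
\begin{equation}\label{M}
|\FF_\phi\mu(\tau,\xi)|\le\rho(|\xi|),\qquad\tau\in B_\epsilon(x_0),\quad\xi\in\Gamma_\epsilon(\xi_0),\quad|\xi|\ge1.
\end{equation}
\end{Def}

For the classical scales, \eqref{M} is the condition $\mathfrak M(\Sh)$ of \cite{HR}. A hyperfunction in $U$ has the same wave-front sets over $U$ as its representatives. So detection means that $WF_\Sh(u)$ can be read from the transform of any representative of $u$.

\begin{Teo}\label{ThmBH}
Let $\Psi$ be entire and $\lambda>0$. For the kernel $\phi_\xi(z)=e^{iz\xi}\Psi(|\xi|^\lambda z)$ the following are equivalent:
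\begin{itemize}
\item[(a)] $\phi$ detects every scale;
\item[(b)] $\phi$ detects at least one scale;
\item[(c)] $\Psi$ and $\lambda$ satisfy \eqref{GS}.
\end{itemize}
\end{Teo}

\begin{Teo}\label{ThmPhase}
Let $p$ be entire, with $p(0)=0$ and $\nabla p(0)=0$. For the kernel $\phi_\xi(z)=e^{iz\xi-|\xi|p(z)}$, each of the statements {\rm(a)} and {\rm(b)} above holds if and only if $\Re p(x)>0$ for all $x\in\RN\setminus\{0\}$.
\end{Teo}

For instance, one may take $p=z_1^2+z_2^4$ or $p=(z_2-z_1^2)^2+z_1^{10}+iz_1^2$ when $N=2$. For an arbitrary kernel we consider the following conditions.
\begin{itemize}
\item[(K0)] $\phi_\xi=O(e^{C|\xi|})$ in a complex neighborhood of $0$.
\item[(K1)] Every compact $K\subset\RN\setminus\{0\}$ has a complex neighborhood in which $\phi_\xi=O(e^{-c|\xi|})$.
\item[(K2)] $\phi_\xi=O(|\xi|^C)$ on $B_1$.
\item[(K3)] For every $\epsilon\in(0,1)$, $m_\xi(\eta)=O(e^{-c|\xi|})$ for $\eta\in\RN\setminus\Gamma_\epsilon(\xi)$.
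\item[(K4)] For every $b>0$ there is $n\ge1$ such that
\[
\sup_{|\xi|\ge|\zeta|/n}|m_\xi(\zeta)|\ge|\zeta|^{-n}e^{-b|\Im\zeta|}\qquad\text{if }\zeta\in\CN,\ |\zeta|\ge n,\ |\Im\zeta|\le|\zeta|/n.
\]
\end{itemize}

\begin{Teo}\label{ThmGen}
For any kernel $\phi$ the following are equivalent:
\begin{itemize}
\item[(i)] $\phi$ detects every scale;
\item[(ii)] $\phi$ satisfies {\rm(K0)}, detects $C^\omega$, and detects at least one of $C^\infty$ and $\mathcal D'$;
\item[(iii)] $\phi$ satisfies {\rm(K0)--(K4)}.
\end{itemize}
\end{Teo}

\section{The Gaussian transform}\label{SecGauss}

Fix a scale $\RR$ with sheaf $\Sh$. We say that $\mu\in\OO'(\RN)$ satisfies $\GG$ at $(x_0,\xi_0)$, with radius $\epsilon\in(0,1)$, if for every $A\ge1$ there is $\rho\in\RR$ such that
\[
|T\mu(x,\eta,t)|\le\rho(t),\qquad x\in B_\epsilon(x_0),\quad\eta\in\Gamma_\epsilon(\xi_0),\quad t/A\le|\eta|\le At.
\]
By (S1) and (S2), only large $t$ matter, and errors $O(e^{-ct})$ may be ignored. If $f$ is locally bounded and $|f(\theta)|\le\rho(|\theta|)$ for $|\theta|\ge1$, then \eqref{tail} with $\delta=1/(2A)$ and (S3) give $\rho'\in\RR$ with
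\begin{equation}\label{avg}
\int G_t(\theta-\eta)|f(\theta)|\dd\theta\le\rho'(t),\qquad t/A\le|\eta|\le At.
\end{equation}

\begin{Lem}\label{LemTv}
If $\nu\in\OO'(\RN)$ agrees with $v_f$ in $B_{2r}(x_0)$, then for each $A$
\begin{equation}\label{Tv}
T\nu(x,\eta,t)=\int e^{ix\theta}G_t(\theta-\eta)f(\theta)\dd\theta+O(e^{-ct}),\qquad x\in B_r(x_0),\ |\eta|\le At.
\end{equation}
\end{Lem}

\begin{proof}
We have $|\gamma_{\eta,t}(z)|\le\exp t(A|\Im z|+|\Im z|^2-|\Re z|^2)$. Hence a functional carried by a compact subset of $\RN\setminus B_{2r}(x_0)$ contributes $O(e^{-ct})$. We may therefore assume that $f$ is supported in an orthant and that $\nu$ represents $\bb F$ in $B_{2r}(x_0)$, where $F(z)=(2\pi)^{-N}\int e^{iz\theta}f(\theta)\dd\theta$. Fix a small $y$ in the open orthant. Since $F$ is bounded on $\RN+iy$, \eqref{bv} gives
\[
T\nu(x,\eta,t)=\int_{\RN+iy}F(w)\gamma_{\eta,t}(x-w)\dd w+O(e^{-ct}).
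\]
Fubini's theorem turns this into \eqref{Tv}.
\end{proof}

\begin{Pro}\label{ProG}
We have $(x_0,\xi_0)\notin WF_\Sh(\mu)$ if and only if $\mu$ satisfies $\GG$ at $(x_0,\xi_0)$. If this holds for all $\xi_0\ne0$, then $\mu$ is a section of $\Sh$ near $x_0$.
\end{Pro}

\begin{proof}
If $(x_0,\xi_0)\notin WF_\Sh(\mu)$, then $(x_0,\xi_0)\notin WF_{C^\omega}(\mu-\nu)$, where $\nu$ represents some $v_f$ as in the definition of $\Sh$. For small $\epsilon$ and any $A$, Theorem~\ref{ThmH} and compactness give $T(\mu-\nu)=O(e^{-ct})$ in the range of $\GG$. The term $T\nu$ is estimated by \eqref{Tv} and \eqref{avg}.

Conversely, assume $\GG$ with $x_0=0$, $|\xi_0|=1$ and radius $\epsilon=3a$. Put
\[
\chi(w,\zeta)=(\langle\zeta\rangle/\pi)^{N/2}\int_{B_{3a}}e^{-\langle\zeta\rangle(\tau-w)^2}\dd\tau .
\]
For $\theta\in\Gamma_\epsilon(\xi_0)$ with $|\theta|\ge1$ define
\[
f(\theta)=\mu_w\big(e^{-iw\theta}\chi(w,\theta)\big)=(|\theta|/\pi)^{N/2}\int_{B_{3a}}e^{-i\tau\theta}\,T\mu(\tau,\theta,|\theta|)\dd\tau,
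\]
and let $f=0$ elsewhere. Then $v_f$ is a section of $\Sh$. Let $\nu$ represent it in $B_{2a}$.

Choose $\delta>0$ so that $B_{2\delta}(\xi_0)\subset\Gamma_\epsilon(\xi_0)$ and $|\langle\zeta\rangle|\le2\Re\langle\zeta\rangle$ on $B^\C_{3\delta}(\xi_0)$. For $x\in B_a$, $\eta\in B_{\delta t}(t\xi_0)$ and large $t$, formulas \eqref{T}, \eqref{tail} and \eqref{Tv} give $T(\mu-\nu)(x,\eta,t)=\mu(k)+O(e^{-ct})$, where
\[
k(w)=\int_{B_{\delta t}(\eta)}e^{i(x-w)\theta}\big(1-\chi(w,\theta)\big)G_t(\theta-\eta)\dd\theta .
\]
This function is entire and $O(e^{Ct})$ on bounded sets. Let $w$ be real. If $|w|\le2a$, then $1-\chi(w,\theta)=O(e^{-ct})$. If $|w|\ge2a$, then $|x-w|\ge a$, and Lemma~\ref{shift} applies with $b=0$ because $|\chi(w,\zeta)|\le2^{N/2}$ on $B^\C_{2\delta t}(\eta)$. So $k$ is negligible, and $(0,\xi_0)\notin WF_{C^\omega}(\mu-\nu)$ by Theorem~\ref{ThmH}.

If $\GG$ holds for all $\xi_0$, compactness lets us replace $\Gamma_\epsilon(\xi_0)$ by $\RN\setminus\{0\}$ in the definition of $f$. The same argument then shows that $\mu-\nu$ is real-analytic near $0$.
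\end{proof}

We next show that $\GG$ controls the action of $\mu$ on all test functions localized near $(x_0,\xi_0)$.

\begin{Pro}\label{ProTest}
Let $\mu\in\OO'(K)$ satisfy $\GG$ at $(x_0,\xi_0)$ with radius $\epsilon$. Let $V=B_\epsilon(x_0)$, and let $B$ be an open ball containing $K\cup\overline V$. Consider a family of functions $g$, holomorphic and $O(e^{Ct})$ in a fixed complex neighborhood of $\overline B$, such that $g=O(t^C)$ on $B$, $g=O(e^{-ct})$ on $B\setminus V$, and
\begin{equation}\label{freq}
\int_Bg(w)e^{iw\theta}\dd w=O(e^{-ct}),\qquad\theta\in\RN\setminus\Gamma_{\epsilon/2}(\xi_0).
\end{equation}
Then there is $\rho\in\RR$ with $|\mu(g)|\le\rho(t)$ for the whole family.
\end{Pro}

\begin{proof}
The set in \eqref{freq} contains a closed half-space bounded by a hyperplane through $0$. By Lemma~\ref{small}, in the variable $\theta/t$, \eqref{freq} also holds for $|\theta|\le ct$. Take $\chi=\chi_n$ as in Lemma~\ref{cut}, with $B'\supset K\cup\overline V$. Then $H(\theta)=\widehat{\chi g}(-\theta)$ differs from the integral in \eqref{freq} by $O(e^{-ct})$. Hence, for $A$ large,
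\[
\int_{\RN\setminus\Sigma'}|H|\dd\theta=O(e^{-ct}),\qquad\Sigma'=\{\theta\in\Gamma_{\epsilon/2}(\xi_0):t/A\le|\theta|\le At\}.
\]
Let $\Sigma=\{\eta\in\Gamma_\epsilon(\xi_0):t/(2A)\le|\eta|\le2At\}$ and $\psi=1_\Sigma*G_t$. We have $0\le\psi\le1$, and $1-\psi=O(e^{-ct})$ on $\Sigma'$. Thus, for $w\in B'$,
\begin{align*}
(2\pi)^Ng(w)&=\int H(\theta)\psi(\theta)e^{-iw\theta}\dd\theta+O(e^{-ct})\\
&=\int_\Sigma\int_Vg(x)\gamma_{\eta,t}(x-w)\dd x\dd\eta+O(e^{-ct}).
\end{align*}
The last error is negligible near $K$. Therefore
\[
(2\pi)^N\mu(g)=\int_\Sigma\int_Vg(x)\,T\mu(x,\eta,t)\dd x\dd\eta+O(e^{-ct}),
\]
and the claim follows from $\GG$ and (S3).
\end{proof}

\section{Proof of Theorem~\ref{ThmGen}}\label{SecGen}

The set $\RN\setminus\Gamma_\epsilon(\xi)$ contains $0$ and is a union of closed half-spaces, hence of unit cubes. If (K0), (K1) and (K3) hold, Lemma~\ref{small} applied to $m_\xi(|\xi|\,\cdot)$ gives, for each $\epsilon$, a constant $c_0>0$ with
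\begin{equation}\label{K3c}
|m_\xi(\zeta)|\le Ce^{-c_0|\xi|}\qquad\text{if }\zeta\in\CN,\ \dist\big(\zeta,\RN\setminus\Gamma_\epsilon(\xi)\big)\le c_0|\xi|.
\end{equation}
In particular, this estimate holds for $|\zeta|\le c_0|\xi|$.

\subsection{The conditions are sufficient}
The following result takes the place of an inversion formula.

\begin{Pro}\label{ProDiv}
Assume {\rm(K0)--(K4)}, and let $\epsilon\in(0,1)$ and $A\ge1$. There is $A'$ with the following property. For large $t$ and real $\eta$ with $t/A\le|\eta|\le At$, there are $d=O(t^N)$ points $\xi_j\in\Gamma_\epsilon(\eta)$ with $t/A'\le|\xi_j|\le A't$, and continuous functions $k_j=O(t^C)$, such that on each compact subset of $\RN$
\begin{equation}\label{synth}
\gamma_{\eta,t}(x)=\sum_{j=1}^d\int_{B_\epsilon}k_j(y)\phi_{\xi_j}(x-y)\dd y+O(e^{-ct}).
\end{equation}
\end{Pro}

\begin{proof}
Put $b=\epsilon/(4N+2)$, and take $n$ from (K4) and $c_0$ from \eqref{K3c}. Let
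\[
A'=2A\max(n,1/c_0),\qquad X=\{\xi\in\Gamma_\epsilon(\eta):t/A'\le|\xi|\le A't\},\qquad\Omega=B^\C_{3\delta t}(\eta).
\]
The number $\delta>0$ will be small, independently of $t$ and $\eta$.

\smallskip\noindent{\bf Step 1: Bounds on $\Omega$.}
For small $\delta$ and large $t$, every $\zeta\in\Omega$ satisfies $t/(2A)\le|\zeta|\le2At$ and lies in the range of (K4). Suppose that $|\xi|\ge|\zeta|/n$ and $\xi\notin X$. Then $|\xi|\ge t/A'$, and either $\eta\notin\Gamma_\epsilon(\xi)$ or $|\zeta|\le c_0|\xi|$. If $3\delta<c_0/A'$, then \eqref{K3c} gives $|m_\xi(\zeta)|\le Ce^{-c_0t/A'}$, which for large $t$ is smaller than the lower bound in (K4). This proves the first inequality in
\begin{equation}\label{two}
(2At)^{-n}e^{-b|\Im\zeta|}\le\sup_{\xi\in X}|m_\xi(\zeta)|\le Ct^Ce^{b|\Im\zeta|},\qquad\zeta\in\Omega.
\end{equation}
For the second, use (K2) on $B_b$. By (K1) the rest of $B_1$ contributes $O(e^{-ct+3\delta t})$, which is bounded if $\delta$ is small.

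\smallskip\noindent{\bf Step 2: Selection of finitely many symbols.}
For $\xi\in X$ let $q_\xi$ be the Taylor polynomial of $m_\xi$ at $\eta$ of degree less than $L=\lceil t\rceil$. Expanding $e^{-ix(\zeta-\eta)}$, we get on $\Omega$
\[
|m_\xi-q_\xi|\le Ct^Ce^{3\delta t}(3\delta t)^L/L!\le e^{-t}
\]
for small $\delta$ and large $t$. The $q_\xi$ form a bounded set that spans a space of dimension $d\le L^N$. Choose $\xi_1,\dots,\xi_d\in X$ so that $|\det(q_{\xi_1},\dots,q_{\xi_d})|$, computed in a fixed basis of that space, is at least half its supremum. By Cramer's rule every $q_\xi$ is a combination of the $q_{\xi_j}$ with coefficients of modulus at most $2$. Hence
\[
\sup_{\xi\in X}|m_\xi|\le2\sum_j|m_{\xi_j}|+(2d+1)e^{-t}\quad\text{on }\Omega.
\]
Repeating points if necessary, we may assume $d>N$. By \eqref{two}, $m=(m_{\xi_1},\dots,m_{\xi_d})$ satisfies
\[
t^{-C}e^{-b|\Im\zeta|}\le|m(\zeta)|\le t^Ce^{b|\Im\zeta|},\qquad\zeta\in\Omega .
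\]

\smallskip\noindent{\bf Step 3: Division.}
Theorem~\ref{ThmSk} with $\varphi=(4N+2)b|\Im\zeta|$ gives $h\in\OO(\Omega)^d$ with
\[
\sum_jh_jm_{\xi_j}=1,\qquad\int_\Omega|h|^2e^{-(8N+2)b|\Im\zeta|}\le t^C.
\]
It matters here that the exponents and the constant in that theorem do not depend on $d$. By the mean value inequality on unit balls, $|h(\zeta)|\le t^Ce^{(4N+1)b|\Im\zeta|}$ on $B^\C_{2\delta t}(\eta)$. Define $k_j$ from $h_j$ as in Lemma~\ref{shift}. Then $k_j=O(t^C)$ on $\RN$, and $k_j=O(e^{-ct})$ outside $B_\epsilon$. Moreover, for real $x$,
\[
\sum_j\int_{B_1(x)}k_j(y)\phi_{\xi_j}(x-y)\dd y=\int_{B_{\delta t}(\eta)}e^{ix\theta}G_t(\theta-\eta)\dd\theta=\gamma_{\eta,t}(x)+O(e^{-ct}).
\]
It remains to replace $B_1(x)$ by $B_\epsilon$. On $B_1(x)\setminus B_\epsilon$ the factor $k_j$ is exponentially small. On $B_\epsilon\setminus B_1(x)$ the factor $\phi_{\xi_j}$ is, by (K1). In both cases the other factor is $O(t^C)$.
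\end{proof}

\begin{proof}[Proof that {\rm(iii)} implies {\rm(i)}]
Let $(x_0,\xi_0)\notin WF_\Sh(\mu)$, so that $\GG$ holds with some radius $\epsilon$. Consider $g(w)=\phi_\xi(\tau-w)$ with $t=|\xi|$, $\tau\in B_{\epsilon/4}(x_0)$ and $\xi\in\Gamma_{\epsilon/4}(\xi_0)$. By (K1), the integral in \eqref{freq} equals $e^{i\tau\theta}m_\xi(\theta)+O(e^{-ct})$. So (K0)--(K3) give the hypotheses of Proposition~\ref{ProTest}, and \eqref{M} follows with $\epsilon/4$ in place of $\epsilon$.

Conversely, assume \eqref{M}. Given $A$, apply Proposition~\ref{ProDiv} with $\epsilon/2$. By (K0) and (K1), the error in \eqref{synth} is negligible near every real compact set. Hence
\[
T\mu(x,\eta,t)=\sum_{j=1}^d\int_{B_{\epsilon/2}}k_j(y)\,\FF_\phi\mu(x-y,\xi_j)\dd y+O(e^{-ct}),\qquad x\in B_{\epsilon/2}(x_0).
\]
If $\eta\in\Gamma_{\epsilon/2}(\xi_0)$, then $\xi_j\in\Gamma_\epsilon(\xi_0)$. Thus $\GG$ holds by (S3), and Proposition~\ref{ProG} applies.
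\end{proof}

\subsection{Series of exponentials}
The symbol of the Gaussian kernel $\phi_\xi=\gamma_{\xi,|\xi|}$ is
\begin{equation}\label{mG}
(\pi/|\xi|)^{N/2}e^{-(\zeta-\xi)^2/4|\xi|}+O(e^{-c|\xi|}),\qquad|\Im\zeta|\le|\xi|/2.
\end{equation}

\begin{Lem}\label{series}
Let $\theta_0\in\RN$ be a unit vector. Let $\zeta_j\in\CN$ satisfy $|\zeta_j|\ge j$ and $\zeta_j/|\zeta_j|\to\theta_0$, and let $|a_j|\le e^{o(|\zeta_j|)}$. Then $F(z)=\sum a_je^{iz\zeta_j}$ is holomorphic where $\theta_0\Im z>0$. A representative $\mu$ of $\bb F$ in $B_1$ has the following properties, in which $|\tau|\le1/2$.
\begin{enumerate}
\item $(0,\xi_0)\notin WF_{C^\omega}(\mu)$ for every unit vector $\xi_0\ne\theta_0$.
\item Let $\phi$ satisfy {\rm(K1)}, and let $s>0$ be small, depending only on $\phi$. Put
\[
I(\tau,\xi,\zeta)=\int_{B_1+is\theta_0}e^{iw\zeta}\phi_\xi(\tau-w)\dd w.
\]
Then $\FF_\phi\mu(\tau,\xi)=\sum_ja_jI(\tau,\xi,\zeta_j)+O(e^{-c|\xi|})$, and
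\begin{equation}\label{I}
I(\tau,\xi,\zeta)=e^{i\tau\zeta}m_\xi(\zeta)+O(e^{-c|\xi|+2|\Im\zeta|})\qquad\text{if }\theta_0\Re\zeta\ge0.
\end{equation}
\item If $\phi$ satisfies {\rm(K0)} and {\rm(K1)}, and $A$ is large enough, then
\begin{equation}\label{sum}
\FF_\phi\mu(\tau,\xi)=\sum_{|\zeta_j|\le A|\xi|}a_je^{i\tau\zeta_j}m_\xi(\zeta_j)+O(e^{-c|\xi|}).
\end{equation}
\item If $|\zeta_{j+1}|/|\zeta_j|\to\infty$ and $\eta_k=\Re\zeta_k$, then $|T\mu(0,\eta_k,|\eta_k|)|\ge|a_k||\eta_k|^{-N/2}-1$ for large $k$.
\end{enumerate}
\end{Lem}

\begin{proof}
Locally uniformly in $z$,
\begin{equation}\label{term}
|a_je^{iz\zeta_j}|\le\exp\big(-|\zeta_j|(\theta_0\Im z-o(1))\big).
\end{equation}
This gives the convergence. Property (1) holds because some $y$ satisfies $y\theta_0>0>y\xi_0$.

The first formula in (2) follows from \eqref{bv} and from (K1) for the shell $1/2\le|x|\le3/2$. To get \eqref{I}, move the contour to $B_1$ by Stokes' theorem, and then replace $B_1$ by $B_1(\tau)$. In both error terms $\tau-w$ is close to that shell and $|e^{iw\zeta}|\le e^{2|\Im\zeta|}$. For a fixed $\zeta$ the same argument gives an error $O(e^{-c|\xi|})$ without the sign condition.

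Under (K0) and (K1), \eqref{term} gives $|a_jI(\tau,\xi,\zeta_j)|\le Ce^{C|\xi|-s|\zeta_j|/2}$. So the terms with $|\zeta_j|>A|\xi|$ add up to $O(e^{-|\xi|})$ for large $A$. There are at most $A|\xi|$ other terms, and for these $|a_j|e^{2|\Im\zeta_j|}\le e^{o(|\xi|)}$. Since $\theta_0\Re\zeta_j\geq0$ for all but finitely many $j$, (3) follows.

For (4), apply (3) to the Gaussian kernel with $\tau=0$ and $\xi=\eta_k$, and use \eqref{mG}. For large $k$ the terms with $j>k$ are absent, and those with $j<k$ have an exponentially small sum. In the term $j=k$ we have $-(\zeta_k-\eta_k)^2\ge0$.
\end{proof}

\subsection{The conditions are necessary}
The next two lemmas are stated in the generality needed in Section~\ref{SecClass}.

\begin{Lem}\label{LemK1}
If $\phi$ detects $C^\omega$, it satisfies {\rm(K1)}. The same is true if $\phi$ detects some scale and has the form $\phi_\xi(z)=e^{iz\xi}g_{|\xi|}(z)$.
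\end{Lem}

\begin{proof}
Let $K\subset\RN\setminus\{0\}$ be compact and let $\mu\in\OO'(K)$. The number $\mu(\phi_\xi)$ is the value at $(0,\xi)$ of the transform of the reflection of $\mu$, which vanishes near $0$. By compactness of the sphere, $|\mu(\phi_\xi)|\le\rho(|\xi|)$ for all $\xi$ and some $\rho$ in the detected scale.

Suppose that this scale is $C^\omega$. If (K1) fails for $K$, there are $\xi_j$ with $\sup_{K_{1/j}}|\phi_{\xi_j}|>je^{-|\xi_j|/j}$. But the sequence $e^{|\xi_j|/j}\phi_{\xi_j}$ is weakly bounded in $\OO(K)$. This contradicts the uniform boundedness principle.

In the second case, that principle gives $|\phi_\xi|\le Ce^{\kappa(|\xi|)}$ on some $K_\delta$. Choosing the direction of $\xi$ opposite to $\Im z$, we obtain $|g_t(z)|\le Ce^{\kappa(t)-t|\Im z|}$ on $K_\delta$. For $z\in K_{\delta/8}$, average $\log|g_t|$ over the circle $z+\frac\delta2e^{is}e_1$, $0\le s\le2\pi$. The mean of $|\Im(\cdot)|$ on this circle is at least $\delta/\pi-\delta/8$. By subharmonicity,
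\[
|\phi_\xi(z)|\le C\exp\big(\kappa(t)-t\delta/\pi+t\delta/4\big),\qquad t=|\xi|.
\]
This is (K1).
\end{proof}

\begin{Lem}\label{LemK3}
If $\phi$ detects $C^\omega$, it satisfies {\rm(K3)}. If $\phi$ satisfies {\rm(K1)} and detects some scale, the estimate in {\rm(K3)} holds under the additional restriction $|\eta|\ge|\xi|$.
\end{Lem}

\begin{proof}
Otherwise there are $\epsilon$, $\xi_j$ and real $\eta_j\notin\Gamma_\epsilon(\xi_j)$ with
\begin{equation}\label{bad}
|m_{\xi_j}(\eta_j)|>je^{-t_j/j},\qquad t_j=|\xi_j|.
\end{equation}
By continuity we may take $\eta_j\ne0$. Local boundedness of the kernel forces $t_j\to\infty$. Passing to a subsequence preserves \eqref{bad}, so we may assume that $t_j\ge j$, $\xi_j/t_j\to\xi_0$ and $\eta_j/|\eta_j|\to\theta_0\ne\xi_0$. We may also assume that $\theta_0\eta_j\ge0$, and that $y\eta_j\ge0>y\xi_0$ for all $j$ and all $y$ in some open convex cone.

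Suppose that $\phi$ detects $C^\omega$. For $\beta\in\ell^1$, the continuous function $\sum\beta_je^{ix\eta_j}$ is a boundary value from that cone. Let $\mu$ be its product with $1_{B_1}$. Then $(0,\xi_0)\notin WF_{C^\omega}(\mu)$, so
\[
e^{t_k/k}\FF_\phi\mu(0,\xi_k)=e^{t_k/k}\sum_j\beta_jm_{\xi_k}(\eta_j)
\]
is bounded in $k$. By the Banach--Steinhaus theorem, $e^{t_k/k}m_{\xi_k}(\eta_j)$ is bounded in $j$ and $k$. This contradicts \eqref{bad}.

In the second case $|\eta_j|\ge t_j$. Put $a_j=e^{\kappa(t_j)+t_j/j}$, and apply Lemma~\ref{series} with frequencies $\eta_j$ and coefficients $\beta_ja_j$, where $\beta\in\ell^1$. By parts (1) and (2),
\[
L_k(\beta)=e^{-\kappa(t_k)}\sum_j\beta_ja_jI(0,\xi_k,\eta_j)
\]
is bounded in $k$. Each $L_k$ is continuous on $\ell^1$, by \eqref{term}. The Banach--Steinhaus theorem gives $e^{t_k/k}|I(0,\xi_k,\eta_k)|\le C$. In view of \eqref{I}, this again contradicts \eqref{bad}.
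\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(iii)}]
Lemmas~\ref{LemK1} and~\ref{LemK3} give (K1) and (K3). If $\phi$ detects $\mathcal D'$, we get (K2) by transforming the Dirac mass at $0$ and using (K1). If $\phi$ detects $C^\infty$, then $\int h\phi_\xi\dd x$ is bounded in $\xi$ for every smooth $h$ supported in $\overline{B_2}$. Hence $|\int h\phi_\xi\dd x|\le C\|h\|_{C^k}$ for some $k$. With (K1), this gives $|m_\xi(\eta)|\le C(1+|\eta|)^k$ on $\RN$. Now (K2) follows by Fourier inversion from Lemma~\ref{cut}, with $B'=B_1$ and $B=B_2$, since $\widehat{\chi_n\phi_\xi}=m_\xi+O(e^{-c|\xi|})$ on $\RN$.

Suppose that (K4) fails for some $b$. Taking $n$ very large at each step and passing to a subsequence, we find $\zeta_j$ with the following properties. The numbers $t_j=|\zeta_j|$ satisfy $t_j\ge2^j$ and $t_{j+1}/t_j\to\infty$, the vectors $\zeta_j/t_j$ tend to a real vector $\theta_0$, and
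\begin{equation}\label{bad4}
|m_\xi(\zeta_j)|\le t_j^{-2j}e^{-b|\Im\zeta_j|}\qquad\text{for }|\xi|\ge t_j/j.
\end{equation}
Apply Lemma~\ref{series} with $a_j=t_j^j$, and let $|\tau|<\min(b,1/2)$. In \eqref{sum}, the terms with $t_j\le c_0|\xi|$ add up to $O(e^{-c|\xi|})$, by \eqref{K3c}. For large $|\xi|$ at most one term remains. It has $c_0|\xi|<t_j\le A|\xi|$, so $j\to\infty$ with $|\xi|$, and by \eqref{bad4} its modulus is at most $t_j^{-j}$.

Thus $\FF_\phi\mu$ decreases rapidly, and \eqref{M} holds at $(0,\theta_0)$ for both $C^\infty$ and $\mathcal D'$. But Lemma~\ref{series}(4) shows that $\GG$ fails at $(0,\theta_0)$ for both scales. By Proposition~\ref{ProG}, this contradicts (ii).
\end{proof}

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}]
Only (K0) needs a proof. Given $\mu\in\OO'(\{0\})$, put $\rho_0(t)=1+\sup_{|\theta|\le t}|\widehat\mu(\theta)|$. The functions $\rho$ with $\rho(t)\le kt^k\rho_0(kt)$ for some integer $k\geq1$ form a scale. Indeed, (S2) and (S3) are clear, and (S1) holds because countably many subexponential functions are dominated, up to constants, by a single one. By \eqref{T} and \eqref{avg}, $\mu$ satisfies $\GG$ everywhere for this scale. Hence (i) gives $\FF_\phi\mu(0,\xi)=O(e^{|\xi|})$. So the family $e^{-|\xi|}\phi_\xi$ is weakly bounded in $\OO(\{0\})$, and (K0) follows.
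\end{proof}

\section{Classification of windows and phases}\label{SecClass}

In both proofs we check (K4) at $\zeta=\eta+iy$, where $t=|\eta|$ is large and $|y|\le\delta t$ with $\delta$ small. It suffices to find $\xi$ with $|\xi-\eta|\le t/2$ and $|m_\xi(\zeta)|\ge t^{-C}e^{-b|y|}$.

\subsection{Proof of Theorem~\ref{ThmBH}}
Clearly (a) implies (b). Assume (b). Lemma~\ref{LemK1}, with $K$ the unit sphere, gives $|\Psi(x)|\le Ce^{-c|x|^{1/\lambda}}$. Therefore
\begin{equation}\label{mPsi}
m_\xi(\zeta)=|\xi|^{-\lambda N}\widehat\Psi\big(|\xi|^{-\lambda}(\zeta-\xi)\big)+O(e^{-c|\xi|})
\end{equation}
for real $\zeta$. Apply Lemma~\ref{LemK3} with $\eta$ opposite to $\xi$ and $|\eta|\ge|\xi|=t$. We obtain
\[
|\widehat\Psi(x)|\le Ce^{-ct}\qquad\text{whenever }t\ge1\text{ and }|x|\ge2t^{1-\lambda}.
\]
If $\lambda<1$, this is the last estimate in \eqref{GS}. If $\lambda>1$, letting $t\to\infty$ gives $\widehat\Psi=0$. If $\lambda=1$, then $\widehat\Psi$ is real-analytic and vanishes for $|x|\ge2$, so again $\widehat\Psi=0$.

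It remains to exclude $\Psi=0$. Apply Lemma~\ref{series}(4) with $\zeta_j=j!\,e_1$ and $a_j=|\zeta_j|^Ne^{\kappa(|\zeta_j|)}$. This gives a functional that violates $\GG$ at $(0,e_1)$, so the zero kernel detects no scale. We have proved (c).

Now assume (c). We verify (K0)--(K4). The two estimates in \eqref{GS} give
\begin{equation}\label{order}
|\Psi(z)|\le Ce^{C|\Im z|^{1/\lambda}},\qquad|\widehat\Psi(z)|\le Ce^{C|\Im z|^{1/(1-\lambda)}},\qquad z\in\CN.
\end{equation}
So (K0) and (K2) hold, (K1) follows from Lemma~\ref{small}, and (K3) follows from \eqref{mPsi}. Since $1/\lambda>1$, formula \eqref{mPsi} remains valid for $|\Im\zeta|\le c|\xi|$.

To prove (K4), fix $a\in\RN$ with $\Psi(a)\ne0$. On $D=\overline{B_{t/2}(\eta)}$ consider the maps
\[
Z_0(\xi)=t^{-\lambda}(\eta-\xi),\qquad Z_1(\xi)=|\xi|^{-\lambda}(\zeta-\xi),\qquad Z_\sigma=(1-\sigma)Z_0+\sigma Z_1\quad(0\le\sigma\le1).
\]
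Their first derivatives in $(\sigma,\xi)$ are $O(t)$. For $\xi\in\del D$ we have
\[
t^{1-\lambda}/3\le|\Re Z_\sigma|\le t^{1-\lambda},\qquad|\Im Z_\sigma|\le2\delta t^{1-\lambda}.
\]
By \eqref{GS}, \eqref{order} and Lemma~\ref{small}, applied to $\widehat\Psi(t^{1-\lambda}\,\cdot)$, it follows that $e^{iaZ_\sigma}\widehat\Psi(Z_\sigma)=O(e^{-ct})$ on $\del D$ if $\delta$ is small. The form $\Theta=e^{iaZ}\widehat\Psi(Z)\dd Z_1\wedge\dots\wedge\mathrm dZ_N$ is closed, so
\[
\Big|\int_DZ_1^*\Theta\Big|=\Big|\int_DZ_0^*\Theta\Big|+O(e^{-ct})=(2\pi)^N|\Psi(a)|+O(e^{-ct}).
\]
Since $|\Im Z_1|\le2t^{-\lambda}|y|$ on $D$, some $\xi\in D$ satisfies
\[
|\widehat\Psi(Z_1(\xi))|\ge t^{-C}\exp\big(-2|a|t^{-\lambda}|y|\big).
\]
The right side is $e^{-o(t)}$, so it dominates the error in \eqref{mPsi}. For any $b>0$ we have $2|a|t^{-\lambda}\le b$ when $t$ is large. This proves (K4), and Theorem~\ref{ThmGen} gives (a). \qed

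\subsection{Proof of Theorem~\ref{ThmPhase}}
If $\phi$ detects some scale, Lemma~\ref{LemK1} gives $\Re p>0$ on $\RN\setminus\{0\}$. Conversely, assume this inequality. Then (K0), (K1) and (K2) are immediate. By Theorem~\ref{ThmGen} it remains to prove (K3) and (K4).

If $\eta\notin\Gamma_\epsilon(\xi)$, then $|\xi-\eta|\ge|\xi|\sin\epsilon$. Choose $r<1$ with $|\nabla p|\le\frac12\sin\epsilon$ on $B^\C_{2r}$. Up to $O(e^{-c|\xi|})$, we may compute $m_\xi(\eta)$ by integrating over $B_r$. At $z=x+is(\xi-\eta)/|\xi-\eta|$, with $|x|\le r$ and $0\le s\le r$, we have
\[
\Re\big(iz(\xi-\eta)-|\xi|p(z)\big)\le-|\xi|\big(\Re p(x)+\tfrac s2\sin\epsilon\big).
\]
This is at most $-c|\xi|$ when $s=r$ or $|x|=r$. Stokes' theorem gives (K3).

For (K4), let $|p(x)|\le C_0|x|^2$ on $B_1$. Choose $L>\max(1,2C_0)$ with $(1-2C_0/L)^{-N/2}\le3/2$. Put $r=1/(32L)$, $s=Lt$ and $D=B_{t/4}(\eta)$. If $\delta\le1/16$ is small enough in terms of $r$, then
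\begin{equation}\label{J}
\int_Dm_\xi(\zeta)e^{-(\xi-\zeta)^2/4s}\dd\xi=\int_{B_r}\int_De^{-(\xi-\zeta-2isx)^2/4s-sx^2-\langle\xi\rangle p(x)}\dd\xi\dd x+O(e^{-ct}).
\end{equation}
For fixed $x$, translate $D$ by $i(y+2sx)$, a vector of length at most $t/8$. During the translation $\langle\xi\rangle$ is holomorphic and $|\langle\xi\rangle p(x)|\le2C_0tx^2\le sx^2$. On the lateral boundary the real part of the exponent is at most $-(t^2/16-t^2/64)/(4s)=-ct$. So the right side of \eqref{J} is
\[
\int_{B_r}\int_{B_{t/4}}e^{-\theta^2/4s-sx^2}\big(1+E(x,\theta)\big)\dd\theta\dd x+O(e^{-ct}),\qquad|E|\le e^{2C_0tx^2}-1.
\]
The term $1$ contributes $(2\pi)^N+o(1)$. By the choice of $L$, the term $E$ contributes at most $(2\pi)^N/2$ in modulus. Hence the left side of \eqref{J} has modulus at least $1$ for large $t$. Since $|e^{-(\xi-\zeta)^2/4s}|\le e^{\delta|y|}$, some $\xi\in D$ satisfies $|m_\xi(\zeta)|\ge ct^{-N}e^{-\delta|y|}$. Taking $\delta\le b$, we obtain (K4). \qed

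\section{Elliptic regularity}\label{SecEll}

\begin{Teo}\label{ThmEll}
Let $\Sh$ be the sheaf of any scale, and let $P$ be a linear differential operator with real-analytic coefficients in an open set $U\subset\RN$. Every hyperfunction $u$ in $U$ satisfies
\[
WF_\Sh(Pu)\subset WF_\Sh(u)\subset WF_\Sh(Pu)\cup\Char P.
\]
\end{Teo}

\begin{proof}
We solve the transposed equation approximately, as in the proof of \cite[Theorem 8.6.1]{H}, with a Gaussian in place of a cutoff. Let $\ell$ be the order of $P$ and $P_\ell$ its principal symbol. Suppose that $(0,\xi_0)\notin WF_\Sh(Pu)\cup\Char P$. Choose $0<\epsilon<r<1$ such that the coefficients are holomorphic and bounded on $B^\C_{5r}$, and $|P_\ell(w,\eta)|\ge c|\eta|^\ell$ on $B^\C_{5r}\times\Gamma_\epsilon(\xi_0)$. Let $\mu$ represent $u$ in $B_r$. Then $P\mu=\mu\circ{}^tP$ represents $Pu$. After decreasing $\epsilon$, it satisfies $\GG$ at $(0,\xi_0)$ with radius $\epsilon$.

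Let $x\in B_{\epsilon/4}$, $\eta\in\Gamma_{\epsilon/4}(\xi_0)$ and $t/A\le|\eta|\le At$. Define the operator $R$ by
\[
{}^tP\big(e^{-iw\eta}a/P_\ell(w,\eta)\big)=e^{-iw\eta}(a-Ra).
\]
Then $R=\sum_{|\alpha|\le\ell}c_\alpha(w,\eta)\del_w^\alpha$, with $|c_\alpha|\le Ct^{-\max(1,|\alpha|)}$ on $B^\C_{4r}$. Let $1/t\le d\le1$. By Cauchy's estimates, applying $R$ multiplies the supremum over a ball by at most $C/(td)$, if the radius is reduced by $d$.

Apply this $j$ times to $E(w)=e^{-t(x-w)^2}$, with $d=(jt)^{-1/2}$. For $w\in B^\C_{3r}$ and $1\le j\le r^2t$ we get
\[
|R^jE(w)|\le\big(C\sqrt{j/t}\big)^j\sup_{|w'-w|\le\sqrt{j/t}}|E(w')|\le\big(Ce^2\sqrt{j/t}\big)^j\,e^{-\frac t2|x-\Re w|^2+2t|\Im w|^2}.
\]
Choose $\sigma\in(0,r^2)$ with $Ce^2\sqrt\sigma\le1/2$. Put $J=\lfloor\sigma t\rfloor$ and
\[
g(w)=e^{i(x-w)\eta}P_\ell(w,\eta)^{-1}\sum_{0\le j<J}R^jE(w).
\]
Then ${}^tPg=\gamma_{\eta,t}(x-w)-e^{i(x-w)\eta}R^JE$, and the last term is negligible near $\overline{B_r}$. Thus
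\begin{equation}\label{PT}
T\mu(x,\eta,t)=(P\mu)(g)+O(e^{-ct}).
\end{equation}
Moreover,
\begin{equation}\label{gbound}
|e^{iw\eta}g(w)|\le Ct^Ce^{-\frac t2|x-\Re w|^2+2t|\Im w|^2},\qquad w\in B^\C_{3r}.
\end{equation}

This bound gives the hypotheses of Proposition~\ref{ProTest} with $B=B_{2r}$. Only \eqref{freq} needs comment. If $\theta\notin\Gamma_{\epsilon/2}(\xi_0)$, then $|\theta-\eta|\ge ct$. Translate $B$ by $is(\theta-\eta)/|\theta-\eta|$, with $s>0$ small and fixed. By \eqref{gbound}, the integrand is $O(e^{-ct})$ both on the translated ball and on the lateral boundary. So Proposition~\ref{ProTest} applies to $P\mu$, and by \eqref{PT} the functional $\mu$ satisfies $\GG$ at $(0,\xi_0)$. This proves the second inclusion.

For the first inclusion, write $T(P\mu)(x,\eta,t)=\mu(g)$ with $g={}^tP\big(\gamma_{\eta,t}(x-\cdot)\big)$. This function also satisfies \eqref{gbound}, so Proposition~\ref{ProTest} applies to $\mu$ whenever $(0,\xi_0)\notin WF_\Sh(u)$.
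\end{proof}

\section{Final comments}\label{SecFinal}

\subsection{The original setting of Berhanu and Hounie}
Suppose that $\Psi$ is only a Schwartz function, and that \eqref{BH} characterizes $WF_{C^\omega}$ for compactly supported distributions. Then \eqref{GS} still holds. Indeed, the transform of the Dirac mass gives $\Psi\ne0$ and, on $|\tau|=1$, the decay of $\Psi$. The first part of Lemma~\ref{LemK3} tests only on bounded functions, so the rest of \eqref{GS} follows as in Section~\ref{SecClass}. Thus \eqref{GS} is also the exact condition for the analytic wave-front set of distributions.

For $p$ as in \cite{HR}, the normalized window $e^{-p}$ is a good phase function for every $\lambda\in(0,1/k)$ \cite[Lemma 3.4]{HR}. Nevertheless, only $\lambda=1/(2k)$ detects a scale. The decay of $\Psi$ in \eqref{GS} requires $\lambda\ge1/(2k)$, and \eqref{order} requires $\lambda\le1/(2k)$.

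\subsection{Sampling the Gaussian transform}
Let $\Lambda\subset\RN$. Put $\phi_\xi=\gamma_{\xi,|\xi|}$ for $\xi\in\Lambda$, and $\phi_\xi=0$ otherwise. Conditions (K0)--(K3) hold. By \eqref{mG}, condition (K4) is equivalent to
\[
\dist(\eta,\Lambda)=O\big(\sqrt{|\eta|\log|\eta|}\big),\qquad|\eta|\to\infty.
\]
This is therefore the exact density of frequencies needed to detect all scales.

\subsection{On the conditions in Theorem~\ref{ThmGen}}
Complex points cannot be omitted from (K4). For $N=2$, the kernel $(\del_1-\del_2^2)\gamma_{\xi,|\xi|}$ satisfies (K0)--(K3), and it satisfies (K4) at real points. It violates (K4) at $\zeta=(s^2,e^{-i\pi/4}s)$ as $s\to\infty$.

Two scales are needed in (ii). The kernel $e^{-\sqrt{|\xi|}}\gamma_{\xi,|\xi|}$ detects $C^\omega$ but violates (K4). The kernel $\gamma_{\xi,|\xi|}+e^{-\sqrt{|\xi|}}$ detects $C^\infty$ and $\mathcal D'$ but violates (K1). Outside the two families of Theorems~\ref{ThmBH} and~\ref{ThmPhase}, we do not classify the kernels that detect a single prescribed scale.

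\appendix
\section{The classical scales}

We justify the list in Section~\ref{SecStat}. The assumptions on $(M_k)$ give
\[
M(t)=o(t),\qquad te^{M(t)}\le e^{M(Ht)},\qquad M_jM_k\le M_{j+k},\qquad j!\le C_LL^jM_j\quad(L>0).
\]
The first two relations show that the sets defined through $M(t)$ are scales; for the other sets this is clear. Let $\Sh$ be the sheaf of one of the listed scales.

\subsection{Sections of $\Sh$ lie in the named class}
For the classes of functions, $v_f$ is an absolutely convergent integral, and we differentiate under the integral sign. In the Denjoy--Carleman cases we use
\[
\int_{|\theta|\ge1}|\theta|^ke^{-M(c|\theta|)}\dd\theta\le Cc^{-k}M_{k+N+1}\le C'(H^{N+1}/c)^kM_k .
\]

For ultradistributions, put $v(\varphi)=(2\pi)^{-N}\int f(\theta)\widehat\varphi(-\theta)\dd\theta$. If $\|\del^\alpha\varphi\|_{L^1}\le L^{|\alpha|}M_{|\alpha|}$ for all $\alpha$, then $|\widehat\varphi(\theta)|\le e^{-M(|\theta|/(L\sqrt N))}$. Hence $|v(\varphi)|\le C_L$, for every $L$ in the Roumieu case and for small $L$ in the Beurling case. So $v$ is an ultradistribution of the required class.

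Let $\chi$ be a cutoff of that class, equal to $1$ on $B_{2r}(x_0)$. Let $x\in B_r(x_0)$ and $|\eta|\le At$. By Cauchy's estimates, $\varphi=(1-\chi)\gamma_{\eta,t}(x-\cdot)$ satisfies the above bounds with an extra factor $Ce^{-ct}$. Thus $\chi v$ satisfies \eqref{Tv}. By Lemma~\ref{LemTv} and Theorem~\ref{ThmH}, $v_f-v$ is real-analytic near $x_0$. The same argument, with finitely many derivatives, applies to $\mathcal D'$.

\subsection{Elements of the named class are sections of $\Sh$}
There is nothing to prove for $C^\omega$. In the other cases, by Proposition~\ref{ProG}, it suffices to verify $\GG$ in all directions. If $u$ is smooth, a distribution or an ultradistribution, multiply it by a cutoff of the appropriate class. The Fourier transform of the product is bounded by a member of the scale, and \eqref{T} and \eqref{avg} apply.

Finally, suppose that $|\del^\alpha u|\le CL^{|\alpha|}M_{|\alpha|}$ on $B=B_{3r}(x_0)$. Let $\mu=1_Bu$, and let $\chi_n$ be the Ehrenpreis cutoffs with $B'=B_{2r}(x_0)$. Since $n^j\le e^nj!$, we have $|\del^\beta\chi_n|\le C_Le^nL^{|\beta|}M_{|\beta|}$ for $|\beta|\le n$. Leibniz' rule gives
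\[
|\widehat{\chi_nu}(\theta)|\le C\min\big\{1,\,(2e\sqrt NL/|\theta|)^nM_n\big\}.
\]
For $x\in B_r(x_0)$ and $t/A\le|\eta|\le At$ we have $T\mu=T(\chi_nu)+O(e^{-ct})$, uniformly in $n$. Splitting \eqref{T} at $|\theta-\eta|=t/(2A)$, we obtain
\[
|T\mu(x,\eta,t)|\le C(4e\sqrt NLA/t)^nM_n+Ce^{-ct}.
\]
The infimum over $n$ of the first term is $Ce^{-M(t/(4e\sqrt NLA))}$. This gives $\GG$ for $\mathcal E^{\{M\}}$, where some $L$ is available, and for $\mathcal E^{(M)}$, where every $L$ is.

\end{document}
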